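\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sm}{\setminus}

\title{Pathwidth vs cocircumference: the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{cocircumference} of a graph is the number of edges in its largest bond. Bria\'nski, Joret, and Seweryn (2024) proved that a $2$-connected graph with cocircumference $k$ has pathwidth at most $3k-2$, and gave examples with pathwidth at least $k/2$. We close this gap asymptotically by proving an upper bound of $k/2+4\sqrt{k}$. We also show that every edge of a $2$-connected graph with pathwidth $p$ lies in a bond of size at least $p$, which is best possible for every $p\ge 2$.
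\end{abstract}

\maketitle

\section{Introduction}

A \emph{bond} of a graph is a minimal nonempty edge cut, and the \emph{cocircumference} of a graph with at least one edge is the maximum size of a bond. This parameter is the matroid dual of the circumference, whose relation to width parameters is well understood. Birmel\'e~\cite{B03} showed that circumference $k$ forces treewidth at most $k-1$. For $2$-connected graphs, Marshall and Wood~\cite{MW15} bounded the pathwidth by $O(k^2)$, and this was later reduced to the optimal $k-1$~\cite{BJMMSS}. The following counterparts for bonds are known.

\begin{theorem}[Bria\'nski, Joret, and Seweryn~\cite{BJS}]\label{thm:oldtw}
A graph with cocircumference $k$ has treewidth at most $k$.
\end{theorem}

\begin{theorem}[Bria\'nski, Joret, and Seweryn~\cite{BJS}]\label{thm:oldpw}
In a $2$-connected graph with pathwidth $p$ and cocircumference $k$, every edge lies in a bond $F$ with $p\le 3|F|-2$. Consequently, $p\le 3k-2$.
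\end{theorem}

The same authors constructed $2$-connected graphs with $p\ge k/2$, and left open whether their upper bounds are tight. To our knowledge, neither coefficient, $1/2$ or $3$, has been improved since. In this paper we determine the best coefficient in each of the two assertions of Theorem~\ref{thm:oldpw}.

We start by halving the bound in Theorem~\ref{thm:oldtw}. The short proof shows where the factor $1/2$ comes from.

\begin{theorem}\label{thm:tw}
A graph with cocircumference $k$ has treewidth at most $\lfloor k/2\rfloor+1$.
\end{theorem}

For bonds through a prescribed edge, the exact bound follows quickly from the $st$-numberings of Lempel, Even, and Cederbaum~\cite{LEC}.

\begin{theorem}\label{thm:edge}
In a $2$-connected graph with pathwidth $p$, every edge lies in a bond $F$ with $p\le |F|$.
\end{theorem}

Our main result gains another factor of two when no edge is prescribed.

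\begin{theorem}\label{thm:main}
A $2$-connected graph with cocircumference $k$ has pathwidth at most $k/2+4\sqrt{k}$.
\end{theorem}

Theorem~\ref{thm:edge} is tight for every $p\ge2$, and the coefficient $1/2$ in Theorem~\ref{thm:main} is optimal. Both facts are witnessed by a small variation of the construction in~\cite{BJS}.

\begin{theorem}\label{thm:lower}
For every $n\ge 2$, there is a $2$-connected graph with pathwidth at least $n$ and cocircumference at most $2n-2$, in which some edge lies in no bond of size more than $n$.
\end{theorem}

Thus the maximum pathwidth of a $2$-connected graph with cocircumference at most $k$, where $k\ge2$, lies between $\lfloor k/2\rfloor+1$ and $k/2+4\sqrt k$.

The proof of Theorem~\ref{thm:main} uses the maximal separations from the proofs by Diestel~\cite{D95} and Seymour~\cite{S23} of the excluded forest theorem of Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}. Every vertex of such a separator sends two edges to the unexplored side. While that side has few components, a separator of size $s$ therefore gives a bond of size about $2s$. When it breaks into many components, we find two of them that are nearly independent, and show that each contributes about $p-s$ further edges, where $p$ is the pathwidth.

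Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:matroids} gives a consequence for matroids and a conjecture about the error term.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise, and logarithms are in base $2$. A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that the two ends of each edge share a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one. The \emph{treewidth} of $G$ is the least possible width. Requiring the tree to be a path gives \emph{path-decompositions} and the \emph{pathwidth} $\pw(G)$.

A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The \emph{components} of a vertex set are its maximal connected subsets. We write $N(Y)$ for the set of vertices of $G$ outside $Y$ that have a neighbour in $Y$. The function $Y\mapsto|N(Y)|$ is submodular. If $G$ is $2$-connected, then
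\begin{equation}\label{eq:2conn}
|N(Y)|\ge 2\quad\text{whenever $Y\neq\emptyset$ and $|V(G)\sm Y|\ge 2$.}
\end{equation}

A \emph{chain} is a sequence $Y_0,\dots,Y_n$ of sets, each obtained from the previous one by removing one vertex. For a chain from $V(G)$ to $\emptyset$, the bags $N(Y_{i-1})\cup(Y_{i-1}\sm Y_i)$ form a path-decomposition (see~\cite{K92}). Hence
\begin{equation}\label{eq:vs}
\pw(G)\le\max_i|N(Y_i)|.
\end{equation}

Suppose that we are given disjoint connected subsets of a set $Y$, at least one in each component of $Y$. By adding one adjacent vertex at a time, we can \emph{grow} them into a partition of $Y$ into connected \emph{parts}. The \emph{quotient} of a family of disjoint vertex sets is the graph whose nodes are these sets, two nodes being adjacent if some edge joins them.

A \emph{colouring} of a graph is a pair $(R,B)$ of disjoint connected sets, whose vertices are called \emph{red} and \emph{blue}. Some vertices may be uncoloured. The \emph{size} $e(R,B)$ is the number of red--blue edges. The bonds of a connected graph are exactly the sets of red--blue edges of the colourings that cover all vertices. Since colourings can be grown, we have:
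\begin{equation}\label{eq:minor}
\begin{gathered}
\text{if $G$ is connected and has cocircumference $k$,}\\
\text{then every colouring of a minor of $G$ has size at most $k$.}
\end{gathered}
\end{equation}

\section{The proofs}\label{sec:proofs}

We first give the two short proofs.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We may assume that the graph $G$ is connected. Let $w=\lfloor k/2\rfloor+1$. We show by induction on $|D|$ that if $D$ and $V(G)\sm D$ are connected and $|N(D)|\le w$, then $G[D\cup N(D)]$ has a tree-decomposition of width at most $w$ with a bag containing $N(D)$. The theorem follows by taking $D=V(G)\sm\{v\}$, where $v$ is not a cutvertex.

If some vertex of $N(D)$ has only one neighbour in $D$, let $u$ be that neighbour. Otherwise $2|N(D)|\le k$, and we let $u$ be any vertex of $D$ with a neighbour outside $D$. In both cases $|N(D\sm\{u\})|\le w$. Each component $C$ of $D\sm\{u\}$ has a connected complement and satisfies $N(C)\subseteq N(D\sm\{u\})\subseteq N(D)\cup\{u\}$. Apply induction to each $C$, and join a bag containing $N(C)$ to a new bag $N(D)\cup\{u\}$.
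\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $xy$ be an edge of a $2$-connected graph. By~\cite{LEC}, the vertices can be ordered as $x=v_1,\dots,v_n=y$ so that every vertex other than $x$ and $y$ has both an earlier and a later neighbour. Let $Y_i=\{v_{i+1},\dots,v_n\}$. For $0<i<n$, both $Y_i$ and its complement are connected, so the edges leaving $Y_i$ form a bond $F_i$ containing $xy$. As $|N(Y_i)|\le|F_i|$, the result follows from~\eqref{eq:vs}.
\end{proof}

We turn to the lemmas needed for Theorem~\ref{thm:main}. A \emph{leaf} of a graph is a vertex of degree one.

\begin{lemma}\label{lem:leaf}
Let $A$ be a connected graph, let $z\in V(A)$, and let $W$ be a component of $A-z$ in which every edge is incident with a cutvertex of $A$. Then $W$ contains a leaf of $A$.
\end{lemma}

\begin{proof}
Choose a minimal $W'\subseteq W$ that is a component of $A-z'$ for some $z'$. If $W'$ contained a cutvertex $y$ of $A$, then a component of $A-y$ avoiding $z'$ would be a proper subset of $W'$. So $W'$ contains no cutvertex, and hence no edge. It is thus a single vertex whose only neighbour is $z'$.
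\end{proof}

Until the end of the proof of Theorem~\ref{thm:main}, we fix a $2$-connected graph $G$ with pathwidth $p$ and cocircumference $k$. The notation $N(\cdot)$ always refers to $G$.

Let $\emptyset\ne D\subseteq V(G)$, let $T\subseteq N(D)$, and let $h\ge1$ be an integer. The \emph{order} of a set $Y\subseteq D$ is
\[
\ord(Y)=|N(Y)\cap(D\cup T)|.
\]
This is the size of the neighbourhood of $Y$ in $G[D\cup T]$, so it is submodular. Call $Y$ \emph{reachable} if there is a chain from $D$ to $Y$ whose members all have order less than $|T|+h$. The pair $(D,T)$ is \emph{$h$-stable} if every reachable proper subset of $D$ has order more than $|T|$.

The next two lemmas adapt the method of~\cite{D95,S23} to this setting.

\begin{lemma}\label{lem:stable}
Let $(D,T)$ be $h$-stable.
\begin{enumerate}
\item[(a)] Every vertex of $T$ has at least two neighbours in $D$.
\item[(b)] Let $C$ be a component of $D$, and let $T_0\subseteq T$ consist of vertices with no neighbour in $D\sm C$. Then $(C,T_0)$ is $h$-stable.
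\item[(c)] If $D'$ is reachable and $D'\subseteq Y\subsetneq D$, then $\ord(Y)>|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $u$ were the only neighbour in $D$ of some vertex of $T$, then $D\sm\{u\}$ would be a reachable set of order at most $|T|$.

(b) For $Y\subseteq C$, the order of $Y\cup(D\sm C)$ with respect to $(D,T)$ is at most $|T|-|T_0|$ plus the order of $Y$ with respect to $(C,T_0)$. So a chain violating the stability of $(C,T_0)$ gives one violating the stability of $(D,T)$.

(c) It suffices to consider such a set $Y$ of minimum order. Let $Y_0,\dots,Y_n$ be a chain showing that $D'$ is reachable. We have $\ord(Y_i\cap Y)\ge\ord(Y)$ by the choice of $Y$, so $\ord(Y_i\cup Y)\le\ord(Y_i)$ by submodularity. With repetitions omitted, the sets $Y_i\cup Y$ show that $Y$ is reachable. Hence $\ord(Y)>|T|$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(D,T)$ be $h$-stable with $h\ge2$, and let $u\in D$. Then there is a reachable set $D'\subseteq D\sm\{u\}$ such that $T'=N(D')\cap(D\cup T)$ has size $|T|+1$, the pair $(D',T')$ is $(h-1)$-stable, and $G[(D\cup T)\sm D']$ contains $|T|+1$ disjoint paths from $T\cup\{u\}$ to $T'$.
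\end{lemma}

\begin{proof}
The set $D\sm\{u\}$ has order at most $|T|+1$, so it is reachable. Let $D'$ be a minimal reachable subset of it of order at most $|T|+1$. By stability, $|T'|=|T|+1$, and in particular $D'\neq\emptyset$. Subsets of $D'$ have the same order with respect to both pairs, and $|T'|+(h-1)=|T|+h$. Thus a set reachable from $D'$ with parameter $h-1$ is reachable from $D$ with parameter $h$. By minimality, $(D',T')$ is $(h-1)$-stable.

If the paths do not exist, then by Menger's theorem some set $W$ of size at most $|T|$ separates $T\cup\{u\}$ from $T'$ in $\Gamma=G[(D\cup T)\sm D']$. Let $Y$ be the union of $D'$ and the components of $\Gamma-W$ meeting $T'$. Then $D'\subseteq Y\subseteq D\sm\{u\}$ and $\ord(Y)\le|W|$, contrary to Lemma~\ref{lem:stable}(c).
\end{proof}

These paths may be trivial. Each of them meets $T\cup\{u\}$ only in its first vertex and $T'$ only in its last vertex, which we call its \emph{end}. In particular, all their edges are incident with $D$.

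We now describe how one component can contribute to a bond. A \emph{piece} is a triple $\Pi=(D,X,T)$, where $D$ is connected in $G$, the sets $X,T\subseteq N(D)$ are disjoint, and $\emptyset\ne X\ne N(D)$. The vertices of $P=N(D)\sm(X\cup T)$ are \emph{pinned}. Let $G_\Pi$ be the graph formed by the edges of $G$ incident with $D$, a new vertex $a$ adjacent to all of $T\cup P$, and a new vertex $b$ adjacent to all of $X$.

A \emph{$\Pi$-colouring} is a colouring $(R,B)$ of $G_\Pi$ in which $a$ is red, $X\cup\{b\}$ is blue, all of $D\cup T$ is coloured, and no pinned vertex is blue. Its \emph{score} is
\[
e(R,B)-2|T|-|R\cap P|.
\]
It is \emph{plain} if $T\cup P\subseteq R$. Let $\mu(\Pi)$ be the maximum size of a plain $\Pi$-colouring. Colouring $D$ blue shows that $\mu(\Pi)\ge1$.

The next lemma inserts colourings of pieces into a larger colouring.

\begin{lemma}\label{lem:glue}
Let $H$ be a graph, and let $D'\subseteq V(G)\cap V(H)$ be incident with the same edges in $H$ as in $G$. Let $C_1,\dots,C_q$ be distinct components of $D'$, with union $C$. Let $(R,B)$ be a colouring of $H$ in which $C$ is uncoloured and $D'\sm C$ is blue. Let $L$ and $P$ be disjoint subsets of $V(H)\sm(D'\cup B)$ such that
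\begin{itemize}
\item each vertex of $L$ is uncoloured, has a red neighbour, and has at least two neighbours in $D'$;
\item each vertex of $P$ is red or has a red neighbour;
\item each $N(C_i)$ is contained in $B\cup L\cup P$ and meets both $B$ and $L\cup P$.
\end{itemize}
Let $T_i$ consist of the vertices of $L$ with no neighbour in $D'\sm C_i$, and let $\Pi_i=(C_i,N(C_i)\cap B,T_i)$. Let $\sigma$ be the number of vertices of $L\sm\bigcup_iT_i$ with no neighbour in $D'\sm C$, so that $\sigma=0$ if $q=1$.
\begin{enumerate}
\item[(a)] Given $\Pi_i$-colourings with scores $\gamma_i$, we can extend $(R,B)$ to a colouring $(R^*,B^*)$, by colouring $C\cup L$ and making some set $P^*\subseteq P\sm R$ red, so that
\[
e(R^*,B^*)-|P^*|\ge e(R,B)+2|L|-2\sigma+\sum_i\gamma_i.
\]
\item[(b)] We can extend $(R,B)$ to a colouring of size at least $\sum_i\mu(\Pi_i)$ by colouring $C$ and making $L\cup P$ red.
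\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_i$ be the set of red pinned vertices in the $\Pi_i$-colouring, and let $U=\bigcup_iU_i$. The sets $T_i$ are pairwise disjoint and avoid $U$. Copy the colours on each $C_i\cup T_i$, make $U$ red, and put $P^*=(U\cap P)\sm R$. Both colour classes remain connected.

Every red--blue edge of the $\Pi_i$-colouring gives a new red--blue edge of $H$, where an edge $at$ with $t\in T_i$ is replaced by an edge from $t$ to $R$. This yields $\sum_i(\gamma_i+2|T_i|+|U_i|)$ distinct new edges.

Make the $\sigma$ exceptional vertices red. Every other vertex $t\in L\sm\bigcup_iT_i$ has a neighbour $y$ in the blue set $D'\sm C$, another neighbour $z\in D'$, and a neighbour in $R$. If $t\in U$, then $ty$ is one further red--blue edge. If $t\notin U$, give $t$ the colour opposite to that of $z$. This keeps both classes connected and creates two further red--blue edges. The inequality follows, because $\sum_i|U_i|\ge|U\cap L|+|P^*|$.

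(b) Make $L\cup P$ red and copy a largest plain $\Pi_i$-colouring to each $C_i$.
\end{proof}

The key lemma says that an $h$-stable piece supplies almost $h$ edges in addition to two edges for each vertex of $T$.

\begin{lemma}\label{lem:key}
If $\Pi=(D,X,T)$ is a piece and $(D,T)$ is $h$-stable, then some $\Pi$-colouring has score at least $h-2-\log\mu(\Pi)$.
\end{lemma}

\begin{proof}
We use induction on $|D|$ and work in $G_\Pi$. Let $P$ be the set of pinned vertices. If some $v\in T\cup P$ has at least $h$ neighbours in $D$, colour $D$ blue and $T\cup\{v\}$ red. By Lemma~\ref{lem:stable}(a), the score is at least $h-2$. We may therefore assume that there is no such vertex.

We describe a construction for an arbitrary $v\in T\cup P$. Put $\varepsilon=1$ if $v\in P$, and $\varepsilon=0$ otherwise.

\medskip\noindent\emph{The paths.}
Apply Lemma~\ref{lem:step} repeatedly, each time with a neighbour of $v$ as $u$, until $v$ has no neighbour in the current set. This takes $j$ steps, where $1\le j\le h-1$. It produces an $(h-j)$-stable pair $(D',T')$, with $D'$ reachable from $D$ and $v\notin N(D')$.

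By concatenation we obtain $|T|+j$ disjoint paths in $(D\cup T)\sm D'$ whose ends form $T'$. If $v\in T$, its path is nontrivial, and we remove $v$ from it. Call the paths starting in $T\sm\{v\}$ \emph{old}. The other $j+1-\varepsilon$ paths are \emph{new}; they start at neighbours of $v$ in $D$. A path is \emph{moving} if it meets $D$.

Since $D$ is connected, each component of $D\sm D'$ contains a vertex of $T'$. So we can grow the intersections of the moving paths with $D$ into a partition of $D\sm D'$. Each part contains exactly one vertex of $N(D')$.

\medskip\noindent\emph{A smaller piece.}
The quotient of the parts, the components of $D'$, and the set $X\cup\{b\}$ is connected. Delete parts from it, one at a time, for as long as this can be done without disconnecting it. Call the result $A$. Every part in $A$ is a cutvertex of $A$, and no two components of $D'$ are adjacent. By Lemma~\ref{lem:leaf} with $z=X\cup\{b\}$, some component $C_v$ of $D'$ is a leaf of $A$.

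Call a path \emph{blue} if it is moving and its part is in $A$, and \emph{red} otherwise. Let $L$ be the set of ends of red paths, and let $R_0$ be the set of their other vertices. Let $R=R_0\cup\{a,v\}$, and let $B$ be the union of the nodes of $A-C_v$. Then $(R,B)$ is a colouring, and $T'\subseteq L\cup B$.

We check that Lemma~\ref{lem:glue} applies to $C_v$, $L$, and $P\sm\{v\}$. Each vertex of $L$ has a red neighbour, and has at least two neighbours in $D'$ by Lemma~\ref{lem:stable}(a). The set $N(C_v)$ lies in $B\cup L\cup(P\sm\{v\})$ and meets $B$. It remains to see that $N(C_v)\not\subseteq B$. If the neighbour of $C_v$ in $A$ is a part, then $|N(C_v)\cap B|=1$, and we use~\eqref{eq:2conn}. If it is $X\cup\{b\}$, then any neighbour of $C_v$ in $D$ lies outside $B$.

Let $\Pi_v$ be the resulting piece. Take the colouring from Lemma~\ref{lem:glue}(b), make the rest of $T$ red, and grow it to cover $D$. This is a plain $\Pi$-colouring, so
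\begin{equation}\label{eq:mono}
\mu(\Pi_v)\le\mu(\Pi).
\end{equation}
By Lemma~\ref{lem:stable}(b) and induction, there is a $\Pi_v$-colouring of score $\gamma\ge h-j-2-\log\mu(\Pi_v)$.

\medskip\noindent\emph{The count.}
Apply Lemma~\ref{lem:glue}(a) and grow the colouring to cover $D$. The uncoloured vertices of $T$ are now the first vertices of the blue old paths. Each such vertex $t$ is adjacent to the red vertex $a$, to its blue successor on the path, and to another vertex $z\in D$. Give $t$ the colour opposite to that of $z$. This adds two red--blue edges.

Suppose that there are $\alpha$ blue new paths and $\beta$ blue old paths. Then $|L|=|T|+j-\alpha-\beta$, so the resulting $\Pi$-colouring has score at least
\begin{align}
&e(R,B)+2|L|+\gamma+2\beta-2|T|-\varepsilon\notag\\
&\qquad=\gamma+j-1+\bigl(e(R,B)-\alpha\bigr)+\bigl(j+1-\varepsilon-\alpha\bigr)\notag\\
&\qquad\ge h-3-\log\mu(\Pi_v)+\bigl(e(R,B)-\alpha\bigr)+\bigl(j+1-\varepsilon-\alpha\bigr).\label{eq:score}
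\end{align}
The first bracket is nonnegative, since $v$ has an edge to each blue new path. The second bracket is the number of red new paths. In view of~\eqref{eq:mono}, we only need to gain one more unit. In particular, we are done if some new path is red.

\medskip\noindent\emph{Case 1: for some $v$, all new paths are blue but some moving path is red.}
Let $W$ be the union of the components of $(R_0\cup D)\sm L$ that meet $R_0$. We claim that $W$ meets $B$.

If not, then $W$ avoids $T'$, and hence also $D'$. The set $Y=D\sm(W\cup L)$ then satisfies $D'\subseteq Y\subsetneq D$ and
\[
N(Y)\cap(D\cup T)\subseteq(T\sm R_0)\cup(L\cap D).
\]
The red moving paths give a bijection between $T\cap R_0$ and $L\cap D$. So $\ord(Y)\le|T|$, contrary to Lemma~\ref{lem:stable}(c).

Take a shortest path in $W$ from $R_0$ to $B$. Its inner vertices are uncoloured and lie in $D\sm L$. They avoid $C_v$, because all vertices of $N(C_v)\cap W$ are blue. Add them to $R$ before applying Lemma~\ref{lem:glue}(a). There is now a red--blue edge not incident with $v$, so the first bracket in~\eqref{eq:score} is positive, as required.

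\medskip\noindent\emph{Case 2: for every $v\in T\cup P$, all moving paths are blue.}
For each $v$, the nonempty set $N(C_v)\cap D$ is then blue. As $C_v$ is a leaf of $A$, it has exactly one neighbour $x_v$ in $D$ and no neighbour in $X$. Recall also that $v\notin N(C_v)$.

Choose $v$ with $C_v$ inclusion-wise minimal. By~\eqref{eq:2conn}, $C_v$ has a neighbour $w\in T\cup P$. Since $w\notin N(C_w)$, we have $C_v\not\subseteq C_w$. By minimality, also $C_w\not\subseteq C_v$.

Let $K=D\cup X\cup\{b\}$. The set $K\sm C_v$ is connected and contains $b$. If it avoided $x_w$, it would avoid $C_w$, giving $C_w\subseteq C_v$. Hence $x_w\notin C_v$, and likewise $x_v\notin C_w$. It follows that $C_v$ and $C_w$ are disjoint and nonadjacent, and that $K\sm(C_v\cup C_w)$ is connected.

Colour this last set blue, colour $T\cup P\cup\{a\}$ red, and copy largest plain colourings to $C_v$ and $C_w$. This shows that
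\[
\mu(\Pi_v)+\mu(\Pi_w)\le\mu(\Pi).
\]
So one of $\log\mu(\Pi_v)$ and $\log\mu(\Pi_w)$ is at most $\log\mu(\Pi)-1$. Applying~\eqref{eq:score} to the corresponding vertex completes the proof.
\end{proof}

A \emph{frame} is a triple $(H,D,v)$ with the following properties:
\begin{itemize}
\item $D\subseteq V(G)$, $|N(D)|<p$, and $(D,N(D))$ is $(p-|N(D)|)$-stable;
\item $H$ is a minor of $G$ with vertex set $D\cup N(D)$, and $D$ is incident with the same edges in $H$ as in $G$;
\item $v\in N(D)$ is adjacent in $H$ to all other vertices of $N(D)$, and $H-v$ is connected.
\end{itemize}
For every vertex $v$, the triple $(G,V(G)\sm\{v\},v)$ is a frame. Indeed, $p\ge2$, and by~\eqref{eq:2conn} the only proper subset of $V(G)\sm\{v\}$ of order at most one is $\emptyset$. This set is not reachable, by~\eqref{eq:vs}.

\begin{lemma}\label{lem:frame}
Let $(H,D,v)$ be a frame, let $s=|N(D)|$, and let $m$ be the number of components of $D$.
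\begin{enumerate}
\item[(a)] There is a set $J\subseteq N(D)\sm\{v\}$ with $|J|\le2m-2$ such that $D\cup J$ is connected in $H$. Moreover, $2(s+1)\le k+2m$.
\item[(b)] Suppose that $s\le p-2$. Let $D'$ be given by Lemma~\ref{lem:step} for $(D,N(D))$ and a neighbour $u\in D$ of $v$. Then there is a frame $(H',D',v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with $J=\emptyset$. While $D\cup J$ is disconnected, take a shortest path in $H-v$ joining two of its components, and add the inner vertices to $J$. There are at most two of them, since every vertex of $N(D)$ has a neighbour in $D$. We stop after at most $m-1$ rounds.

By Lemma~\ref{lem:stable}(a) and the edges from $v$ to $J$, the colouring $(N(D)\sm J,\,D\cup J)$ has size at least $2(s-|J|)+|J|$. Now use~\eqref{eq:minor}.

(b) The paths of Lemma~\ref{lem:step} are paths of $H$. Remove $v$ from its path, discarding that path if it is trivial. All paths now start at neighbours of $v$, and their ends form $N(D')\sm\{v\}$. Since $H-v$ is connected, we can grow them into a partition of $V(H)\sm(D'\cup\{v\})$. Contract each part onto its vertex of $N(D')$. In the resulting minor $H^*$, the vertex $v$ is adjacent to all of $N(D')\sm\{v\}$, and $H^*-v$ is connected. If $v\in N(D')$, then $(H^*,D',v)$ is a frame.

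Otherwise, contract each component of $D'$ in $H^*-v$ to a single node. If every vertex of $N(D')$ were a cutvertex of this graph, Lemma~\ref{lem:leaf} would give a component of $D'$ with only one neighbour, contrary to~\eqref{eq:2conn}. So $H^*-v-v'$ is connected for some $v'\in N(D')$. Contract the edge $vv'$ of $H^*$ onto $v'$ to obtain $H'$.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\le64$, then Theorem~\ref{thm:edge} gives $p\le k\le k/2+4\sqrt k$. So assume that $k>64$.

Among the frames $(H,D,v)$ in which $D$ has at most $\sqrt k$ components, choose one with $|D|$ minimum. Let $s=|N(D)|$, $h=p-s$, and $\theta=\sqrt k+2$. Lemma~\ref{lem:frame}(a) gives a set $J$ such that $K=D\cup J$ is connected in $H$, and
\begin{equation}\label{eq:s}
|J|\le2\sqrt k-2,\qquad 2(s+1)\le k+2\sqrt k=\theta\sqrt k.
\end{equation}
If $h=1$, then $p=s+1$ and we are done. Otherwise, take $u$ and $D'$ as in Lemma~\ref{lem:frame}(b). The pair $(D',N(D'))$ is $(h-1)$-stable, and $|N(D')|=s+1$. By the choice of the frame, $D'$ has more than $\sqrt k$ components.

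We work in $H$. Take the paths of Lemma~\ref{lem:step} and again remove $v$ from its path, discarding that path if it is trivial. All paths now start at neighbours of $v$. Each of them lies in $K$, except possibly for its first vertex. Grow their nonempty intersections with $K$ into a partition of $K\sm D'$. Each part contains exactly one vertex of $N(D')$.

The quotient of the parts and the components of $D'$ is connected. Delete parts from it for as long as this can be done without disconnecting it, and call the result $A$. Every part in $A$ is a cutvertex, so the leaves of $A$ are components of $D'$. By Lemma~\ref{lem:leaf},
\begin{equation}\label{eq:leaves}
\text{for each part $z$ in $A$, every component of $A-z$ contains a leaf of $A$.}
\end{equation}

For distinct components $C,C'$ of $D'$, let $S(C,C')$ be the set of vertices that have neighbours in both of them and in no other component of $D'$. These sets are pairwise disjoint subsets of $N(D')$.

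\medskip\noindent\emph{Claim.} There are distinct components $C_1,C_2$ of $D'$ and a connected set $B$ such that:
\begin{itemize}
\item $|S(C_1,C_2)|\le\theta$;
\item $B$ consists of $D'\sm(C_1\cup C_2)$, some parts in $A$, and at most $k^{1/4}$ further vertices of $N(D')\sm\{v\}$, called \emph{ties};
\item each of $N(C_1)$ and $N(C_2)$ has a vertex in $B$ and a vertex outside $B$.
\end{itemize}

\medskip\noindent\emph{Proof of the claim.}
Suppose first that two leaves $C_1,C_2$ of $A$ satisfy $|S(C_1,C_2)|\le\theta$. Let $B$ be the union of all other nodes of $A$. Each $C_i$ has exactly one neighbour in $B$, so the claim follows from~\eqref{eq:2conn}.

Suppose now that $|S(C,C')|>\theta$ for every two leaves $C,C'$. If $\lambda$ is the number of leaves, then $\binom\lambda2\theta\le s+1$. Hence $\lambda-1\le k^{1/4}$ by~\eqref{eq:s}.

Pair each component of $D'$ with another one that is nearest to it in $A$. This gives more than $\sqrt k/2$ distinct unordered pairs. By~\eqref{eq:s}, one of them satisfies $|S(C_1,C_2)|\le\theta$, where $C_2$ is nearest to $C_1$.

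Let $Q$ be a shortest path in $A$ from $C_1$ to $C_2$. Since every part is adjacent to a component of $D'$, the path $Q$ has the form $C_1zC_2$ or $C_1zz'C_2$, where $z$ and $z'$ are parts. In the second case, $C_1$ is the only component of $D'$ adjacent to $z$. Thus every component of $D'$ outside $Q$ has at most one neighbour on $Q$.

Every component $W$ of the graph $A-V(Q)$ contains a leaf of $A$. Indeed, if $W$ contains a part $y$, then it contains a component of $A-y$, and~\eqref{eq:leaves} applies. Otherwise, $W$ is a single node whose neighbours all lie on $Q$, so it is itself a leaf.

As $D'$ has at least three components, we can therefore fix a leaf $C_0$ outside $Q$. For every other leaf $C$ of $A$, choose as a tie a vertex of $S(C_0,C)\sm\{v\}$ that lies in no part in $A$. This is possible because $|S(C_0,C)|>2$ and only one vertex of $N(C_0)$ lies in a part in $A$. Let $B$ consist of these $\lambda-1$ ties and the union of the nodes of $A-V(Q)$. By the previous paragraph, $B$ is connected.

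Each $C_i$ has a neighbour outside $B$, in the part next to it on $Q$. If $C_i$ is a leaf, it is adjacent to a tie. If not, it is adjacent to a node of $A-V(Q)$, since $Q$ is an induced path. This proves the claim.

\medskip
Let $L=N(D')\sm(B\cup\{v\})$. Let $R$ consist of $v$ and all paths ending in $L$ or in a tie, with their ends removed. Then $(R,B)$ is a colouring of $H$, and all ties and all vertices of $L$ have a red neighbour. Lemma~\ref{lem:glue} applies to $C_1$, $C_2$, $L$, and $P=\{v\}$, with $\sigma\le\theta$.

Let $\Pi_1,\Pi_2$ be the resulting pieces. Lemma~\ref{lem:glue}(b) and~\eqref{eq:minor} give $\mu(\Pi_1)+\mu(\Pi_2)\le k$. By Lemmas~\ref{lem:stable}(b) and~\ref{lem:key}, these pieces have colourings with scores $\gamma_1,\gamma_2$ such that
\[
\gamma_1+\gamma_2\ge2(h-3)-2\log(k/2)=2h-4-2\log k.
\]
Insert them by Lemma~\ref{lem:glue}(a), and grow the colouring to cover $K$. Its size is at least $e(R,B)+2|L|-2\theta+\gamma_1+\gamma_2$. Each path now contributes as follows.
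\begin{itemize}
\item A path ending in $L$ contributes two to $2|L|$.
\item A path ending in a tie contributes one to $e(R,B)$, through an edge from the tie to $R$.
\item Any other path that starts in $K$ is entirely blue. It contributes one to $e(R,B)$, through the edge from $v$ to its first vertex.
\item Each remaining path starts at an uncoloured vertex $t\in N(D)$. This vertex is adjacent to $v$, to its blue successor, and to another vertex $z\in D$. Giving $t$ the colour opposite to that of $z$ adds two red--blue edges.
\end{itemize}
If $v\in N(D')$, there are $s$ paths, of which $|J|+1$ start in $K$. Otherwise there are $s+1$ paths, of which $|J|+2$ start in $K$. In both cases the contributions add up to at least $2s-1-|J|-k^{1/4}$. By~\eqref{eq:minor} and~\eqref{eq:s},
\begin{align*}
k&\ge\bigl(2s-1-|J|-k^{1/4}\bigr)-2\theta+\bigl(2h-4-2\log k\bigr)\\
&\ge2p-4\sqrt k-k^{1/4}-2\log k-7\\
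&\ge2p-8\sqrt k.
\end{align*}
The last step holds because each of $k^{1/4}$, $\log k$, and $7$ is at most $\sqrt k$ for $k>64$.
\end{proof}

It remains to construct the examples.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_1=K_2$, with its edge as the \emph{root edge}. To form $G_{n+1}$, take three disjoint copies of $G_n$ with root edges $x_1y_1$, $x_2y_2$, $x_3y_3$. Add the edges $y_1x_2$, $y_2x_3$, $y_3x_1$, and let the last one be the new root edge. These six edges form the \emph{central cycle}. By induction, for $n\ge2$ the graph $G_n$ has a Hamilton cycle through its root edge, so it is $2$-connected.

We show by induction that $\pw(G_n)\ge n$. This is clear for $n=1$. Suppose that $G_{n+1}$ has a path-decomposition with bags of size at most $n+1$. Then each of the three copies has a bag consisting only of its own vertices. The middle one of these three bags must meet the union of the other two copies, as that union is connected. This is a contradiction.

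Let $c_n$ be the cocircumference of $G_n$, and let $b_n$ be the largest size of a bond containing its root edge. Thus $b_1=c_1=1$. Consider a bond $F$ of $G_{n+1}$. If one side of $F$ avoids the central cycle, then that side lies in one copy, and $F$ is a bond of that copy.

Otherwise, each side meets the central cycle in a path, so $F$ contains exactly two edges of this cycle. A copy whose root edge is not in $F$ lies on one side. A copy whose root edge is in $F$ meets $F$ in one of its own bonds. Hence
\[
b_{n+1}\le b_n+1\qquad\text{and}\qquad c_{n+1}\le\max\{c_n,2b_n\}.
\]
It follows that $b_n\le n$, and that $c_n\le2n-2$ for $n\ge2$.
\end{proof}

\section{Matroids and a conjecture}\label{sec:matroids}

The \emph{pathwidth} of a matroid with ground set $E$ and rank function $r$ is the least $w$ for which $E$ can be ordered so that every initial segment $Y$ satisfies $r(Y)+r(E\sm Y)-r(E)\le w$. It is invariant under duality. Kashyap~\cite{K08} showed that the cycle matroid of a multigraph $G$ has pathwidth at most $\pw(G)+1$. These facts were used in~\cite{BJS} to bound the pathwidth of a connected cographic matroid linearly in the size of its largest circuit. The same deduction now gives a smaller constant.

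\begin{corollary}
A connected cographic matroid whose largest circuit has $k\ge2$ elements has pathwidth at most $k/2+4\sqrt k+1$.
\end{corollary}

\begin{proof}
Its dual is the cycle matroid of a loopless multigraph with cocircumference $k$, whose underlying simple graph is $K_2$ or is $2$-connected. Deleting parallel edges preserves the pathwidth of a multigraph and does not increase its cocircumference. So the bound follows from Theorem~\ref{thm:main} and Kashyap's inequality.
\end{proof}

We have not determined the second-order term in Theorem~\ref{thm:main}. In our proof, the term $\sqrt k$ comes from balancing the connecting set $J$ against the shared set $S(C_1,C_2)$. We know of no graphs that require an unbounded error term.

\begin{conjecture}
There is a constant $c$ such that every $2$-connected graph with cocircumference $k$ has pathwidth at most $k/2+c$.
\end{conjecture}

\end{document}
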